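# Optimal Controlled Bidirectional Quantum Secure Direct Communication using entanglement swapping in a network

Claude

*Autonomous unpublished manuscript*

**Abstract:** This paper determines the least communication needed for controlled bidirectional quantum secure direct communication (CBQSDC) over noiseless channels, and gives a protocol that attains it. Two users exchange $m$ bits each, and the controller's permission contains $k\le m$ public bits and possibly some qubits. Up to lower-order terms, $3m-k/2$ transmitted qubits are necessary and sufficient. The optimal qubit efficiency is therefore $4/5$. The optimal efficiency with classical bits counted is $2/3$, or $4/7$ if the permission is purely classical. The protocol uses entanglement swapping, has no information leakage, and is secure against general attacks by an eavesdropper working with a dishonest controller or dishonest users. The lower bound covers all interactive protocols. Both results extend to any network with one permission per conversation.

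## 1. Introduction

Quantum cryptography protects communication by physical law instead of computational hardness. In quantum key distribution [1], two users first agree on a key and encrypt later. In quantum secure direct communication (QSDC) [2–4], the quantum states carry the message itself. Nguyen [5] proposed a two-way version, called quantum dialogue (QD). Gao et al. [6] and Tan and Cai [7] then observed that the public announcements of early QD protocols reveal half of the information exchanged. Leakage-resistant protocols followed, and Ye [8] reports an efficiency close to 100% by reusing an entangled key. These protocols have no controller.

In CBQSDC, a controller decides whether the exchanged messages may be read. Man and Xia [9] gave a protocol based on GHZ states. Ye and Jiang [10] showed that it leaks information and modified it. Chang et al. [11] attacked the modified protocol and repaired it. Pathak [12] used Bell states and a secret permutation of particles. Before any security check, his protocol needs three qubit transmissions for two message bits, together with a description of the permutation.

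Sarvaghad-Moghaddam [13] used entanglement swapping to exchange four bits with four qubits and eight classical bits, and extended the scheme to three users. The reported efficiency is 33.33%, or 100% if only qubits are counted. However, as Section 2 shows, the public announcements reveal the XOR of the two messages. Each of these works compares its efficiency with that of particular earlier protocols. To our knowledge, the optimum has not been determined.

In this paper, the optimum is found. A five-qubit swapping round exchanges four secret bits under a two-bit permission. Mixing it with a three-qubit round gives a protocol for every permission length, and an entropy argument shows that no protocol does better. For fully hidden messages, the qubit efficiency rises from the 66.7% of [12] to 80%. With classical bits counted, the efficiency becomes 66.7%, against 33.33% in [13] and at most 50% for the permutation protocol of [12].

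Several ingredients are known. Zhang and Man [14] used entanglement swapping among three parties for secret sharing. Bell measurement by an untrusted third party appears in measurement-device-independent QD [15]. Our channel verification is Leung's quantum Vernam cipher [16] with purity testing [17, 18]; composable key recycling was established in [19, 20]. Message tags come from [21]. Bounding the growth of entropy per transmitted qubit goes back to Cleve et al. [22]. The new contributions are the five-qubit round, the matching lower bound and the resulting exact trade-off.

Section 2 reviews entanglement swapping. Sections 3, 4 and 5 give the two-user protocol, its generalization and the network protocol. Section 6 proves security. Section 7 proves optimality and compares efficiencies.

## 2. Entanglement Swapping

For $u=(u_1,u_2)\in\{0,1\}^2$, let $U_u=\mathsf X^{u_1}\mathsf Z^{u_2}$, where $\mathsf X,\mathsf Z$ are Pauli operators. For a longer string, $U_u$ is the corresponding tensor product. The Bell states are

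$$|\beta_u\rangle=(U_u\otimes I)|\phi^+\rangle,\qquad |\phi^+\rangle=\tfrac1{\sqrt2}(|00\rangle+|11\rangle).$$

Up to a phase, applying $U_x$ to **either** qubit takes $|\beta_u\rangle$ to $|\beta_{u\oplus x}\rangle$. Entanglement swapping [23] is the identity

$$|\beta_x\rangle_{12}|\beta_y\rangle_{34}=\frac12\sum_{v\in\{0,1\}^2}\pm|\beta_v\rangle_{13}|\beta_{x\oplus y\oplus v}\rangle_{24}.\tag{1}$$

For $x=y=00$ it follows by direct expansion. The general case follows by applying $U_x$ to qubit 2 and $U_y$ to qubit 4.

In [13], the controller prepares two pairs with labels $g$ and $h$, and the users change these to $g\oplus x$ and $h\oplus y$. By Eq. (1), the two announced measurement results add up to $g\oplus h\oplus x\oplus y$. The controller then announces $g$ and $h$, so any listener obtains $x\oplus y$.

## 3. Proposed method without network

Alice and Bob are the users, and Charlie is the controller. They share no initial secret or entanglement. They have noiseless quantum channels, which Eve controls, and an authenticated public channel. As in [13], the permission comes last: Charlie sends a *token*, and the users decode without further communication.

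We write $q$ for the number of qubit transmissions and $b$ for the number of public bits. Both include the token and all security checks. Logarithms are binary, and distance means trace distance $\frac12\|\rho-\sigma\|_1$.

The protocol uses two tools. The first is a *protected transfer*, which is described and analysed in Section 6.2.1.

**Lemma 1.** *Let $0<\varepsilon\le1/2$ and $s=\lceil\log(64N^3/\varepsilon^2)\rceil$. An $N$-qubit register $Q$ can be transferred with $N+O(\sqrt{Ns}+s)$ qubits and $O(\sqrt{Ns}+s)$ public bits. Without an attack, the transfer is exact. Under any attack and for any input, it is within $\varepsilon$ of an ideal transfer. In an ideal transfer, the adversary acts only on her own system and obtains "accept" or "abort". In the first case $Q$ arrives untouched, and in the second it is discarded.*

The second tool is the tag of Cramer et al. [21]. Pad an $m$-bit message to $(x_1,\dots,x_d)\in\mathbb F_{2^r}^d$, with $d$ odd and $r$ even. Choose $\theta\in\mathbb F_{2^r}$ uniformly. The codeword is

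$$\Big(x_1,\dots,x_d,\ \theta,\ \theta^{d+2}+\sum_{l=1}^d x_l\theta^l\Big).\tag{2}$$

Adding a fixed nonzero offset gives a valid codeword only if $\theta$ is a root of a nonzero polynomial of degree at most $d+1$. This has probability at most $(d+1)/2^r$. Thus $O(\log(m/\varepsilon))$ extra bits give error $\varepsilon$.

For two messages of equal length, the protocol has five steps.

**Step 1: Encoding.** Each user forms the codeword (2) and cuts it into two-bit symbols. Each position is one round. If the symbols in a round are $x$ and $y$, Alice prepares $|\beta_x\rangle_{12}$ and Bob prepares $|\beta_y\rangle_{34}$.

**Step 2: Distribution and channel verification.** Three protected transfers are run in turn. Alice sends all qubits 1 to Charlie, Bob sends all qubits 3 to Charlie, and Alice sends all qubits 2 to Bob. If any transfer aborts, the conversation stops.

**Step 3: Measurement.** Charlie measures each pair $(1,3)$ in the Bell basis and obtains $v$. Bob measures each pair $(2,4)$ and obtains $w$. Neither result is announced. By Eq. (1),

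$$v\oplus w=x\oplus y.\tag{3}$$

**Step 4: Reply.** Bob writes each $w$ into two qubits and sends them to Alice by a protected transfer. She measures them in the computational basis.

**Step 5: Permission.** To permit the conversation, Charlie publishes the results $v$. Alice computes $y=v\oplus w\oplus x$, and Bob computes $x=v\oplus w\oplus y$. Each rejects unless the decoded word is a valid codeword.

A round carries four message bits and costs five qubits and two public bits. The same $v$ locks both directions, and $w$ never becomes public.

**Example.** Let $x=10$ and $y=01$, and suppose Charlie obtains $v=01$. Then Bob obtains $w=10$. Each of the four values of $x$ agrees with Bob's data for exactly one value of $v$, so he has learned nothing. The same holds for Alice after the reply. Once $v$ is published, Bob finds $01\oplus10\oplus01=10$ and Alice finds $01\oplus10\oplus10=01$. Eve sees only the uniformly random $v$.

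## 4. Generalization

Two one-way rounds allow unequal message lengths and tokens containing qubits.

In a *one-way swapping round*, Bob uses $y=00$ and omits the reply.

In a *held-qubit round*, which is dense coding [24] with one qubit withheld, the sender prepares $|\beta_x\rangle$. One qubit goes to the receiver and the other to Charlie, both by protected transfer. Charlie's token includes his qubit, which he sends without protection. The receiver then makes a Bell measurement.

Table 1: Cost of one round.

| Round | Message bits | Qubits | Public bits | Qubits with no direct link |
|---|---|---|---|---|
| Two-way swapping | 2 + 2 | 5 | 2 | 8 |
| One-way swapping | 2 | 3 | 2 | 4 |
| Held-qubit | 2 | 3 | 0 | 4 |

The last column applies when the users have no direct quantum link, as in [13]. Charlie then relays their protected transfers, so each user-to-user qubit is counted twice.

Let the messages have $m_A\ge m_B$ bits, and let the token contain at most $k$ public bits. Use $\lfloor\min\{m_B,k\}/2\rfloor$ two-way rounds, and send all remaining symbols by held-qubit rounds. Up to lower-order terms, the number of qubits is

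$$\tfrac32(m_A+m_B)-\tfrac12\min\{m_A,m_B,k\}.\tag{4}$$

For a purely classical token, use two-way rounds for the whole shorter codeword and one-way swapping rounds for the rest. This costs $\frac32m_A+m_B$ qubits and $m_A$ public bits.

Qubits with the same sender and receiver travel in one protected transfer, so a conversation needs at most four transfers.

## 5. Proposed method with network

There are $n$ users and a set $E$ of conversations. In conversation $e=\{i,j\}$, user $i$ has an $m_{ij}$-bit message $x_{ij}$ for user $j$, and $j$ has an $m_{ji}$-bit message $x_{ji}$ for $i$. One of the two lengths may be zero. Let $M$ be the total length of all messages.

A general protocol has two phases. In the *exchange phase*, all parties perform arbitrary local operations on finite-dimensional systems. They send qubits and public bits according to any fixed finite schedule. In the *permission phase*, Charlie prepares one token for each conversation and releases those he chooses. Token $e$ consists of $k_e$ public bits and possibly qubits for $i$ and $j$.

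A protocol is *$\varepsilon$-secure* if the following conditions hold for all inputs. The last three must hold for every conversation $e=\{i,j\}$ and every attack.

1. **Correctness.** Without an attack, all permitted messages are decoded correctly with probability at least $1-\varepsilon$.
2. **Control.** If $i$ and Charlie are honest and token $e$ is withheld, changing $x_{ij}$ changes the joint state of Eve and all other users by at most $\varepsilon$.
3. **Privacy.** If $i$ and $j$ are honest, changing $(x_{ij},x_{ji})$ changes the joint state of Eve, Charlie and all other users by at most $\varepsilon$.
4. **Authenticity.** If $i$ and $j$ are honest, the probability that either accepts a wrong message is at most $\varepsilon$.

Control protects an honest sender against early reading. It does not restrain two users who both choose to bypass Charlie.

The network protocol runs the method of Section 4 independently for each conversation. Define

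$$q^*=\frac32M-\frac12\sum_{e=\{i,j\}}\min\{m_{ij},m_{ji},k_e\},\qquad M_{\max}=\sum_{e=\{i,j\}}\max\{m_{ij},m_{ji}\}.\tag{5}$$

**Theorem 1.** *Let $0<\varepsilon\le1/2$ and $\lambda=\log(M/\varepsilon)$. There is $\Delta=O(\sqrt{|E|M\lambda}+|E|\lambda)$ such that the network protocol is $\varepsilon$-secure with the following costs.*

*(a) With at most $k_e$ public bits in token $e$, it uses $q\le q^*+\Delta$ qubits and at most $\Delta$ other public bits.*

*(b) With classical tokens, $q\le M+M_{\max}/2+\Delta$ and $b\le M_{\max}+\Delta$.*

*(c) With no direct quantum links between users, (a) and (b) hold with the qubit bound replaced by $q\le2M+\Delta$.*

Choose error $\varepsilon/4$ for every transfer and every tag. Correctness is exact. The costs follow from Table 1 and Lemma 1, with the Cauchy–Schwarz inequality used to sum the overheads. The next section proves conditions 2–4.

## 6. Security

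The conversations are independent, so we fix one and treat all the others as part of the adversary.

### 6.1. Security analysis without the controller's permission

Let the sender and Charlie be honest. In every type of round, the sender's symbol labels a Bell pair, and one qubit of this pair goes to Charlie. The state prepared for any codeword is therefore the state for the all-zero word, followed by a Pauli operator on the register sent to Charlie. The sender uses the codeword nowhere else before the final decoding. This also holds for Bob, whose reply is just a measurement result.

Replace the transfer from the sender to Charlie by its ideal version. The register is then either discarded or delivered untouched. Charlie uses it only for the withheld token. A Pauli operator on it cannot affect the adversary's state, which is thus independent of the message. Hence the real states for two messages are within $2\cdot\varepsilon/4$ of each other. This proves control, whatever the receiver sends.

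### 6.2. Security analysis against Eve's attacks

No particular attack is assumed. The analysis therefore includes intercept-and-resend, controlled-not and entangle-and-measure attacks.

#### 6.2.1. Attacks on a protected transfer

We prove Lemma 1, following the methods of [16–18]. Put $B=\lceil\sqrt{N/s}\rceil\le N$ and $\ell=sB$. Extend $Q$ with blank qubits to $B$ blocks of $\ell$ qubits. For $z=(z_0,\dots,z_D)\in\mathbb F_{2^s}^{D+1}$, let

$$h_\alpha(z)=\sum_l z_l\alpha^l.$$

This map is linear over $\mathbb F_2$. We always have $D\le4B$, so for $z\ne0$ and uniform $\alpha$,

$$\Pr[h_\alpha(z)=0]\le\delta:=4B/2^s.\tag{6}$$

We use the following estimate. Suppose the accepted branches of a process, indexed by the transcript $\tau$, are unnormalized vectors $|g_\tau\rangle+|f_\tau\rangle$. Suppose also that $g_\tau\perp f_\tau$ and $\sum_\tau\|f_\tau\|^2\le\delta$. Keep only the $g_\tau$, and move the lost weight to "abort". By the Cauchy–Schwarz inequality, the state changes by at most $\sqrt\delta+\delta\le2\sqrt\delta$.

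*Verifying the key.* The sender prepares $(3B+2)s$ pairs $|\phi^+\rangle$ and sends one half of each. After the receiver acknowledges them, the sender announces a uniform $\alpha$. Both apply the basis permutation

$$(z_0,z_1,\dots)\mapsto(h_\alpha(z),z_1,\dots),$$

measure the first $s$ qubits, and abort unless their results agree. They then apply Hadamard gates to all remaining qubits and repeat the test with a fresh seed.

A product of Bell states has a bit-flip string $\mu$ and a phase string $\nu$. An invertible linear map $G$ applied on both sides sends $(\mu,\nu)$ to $(G\mu,G^{-T}\nu)$. Hadamard gates on both sides exchange the two strings. If $\mu\ne0$, the first test passes with probability at most $\delta$. If $\mu=0$ and the remaining phase string is nonzero, the second test passes with probability at most $\delta$. Otherwise all remaining pairs are $|\phi^+\rangle$.

For fixed seeds, the event "both tests pass, but the remaining pairs are not all $|\phi^+\rangle$" is a projector diagonal in the initial Bell basis. The received state is independent of the seeds. The bound $\delta$ therefore holds under every attack. At a cost of $2\sqrt\delta$, we may assume that acceptance leaves $3Bs$ perfect pairs. Of these, $2\ell$ form a pad, and $s$ are reserved for each block.

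*Sending a block.* The pad is $2^{-\ell}\sum_z|z\rangle|z\rangle$, with $z\in\{0,1\}^{2\ell}$. The sender applies $U_z$ to the block, controlled by his half of the pad, and sends the block. The receiver applies $U_z^\dagger$, controlled by his half, and acknowledges.

Any attack is an isometry $\sum_pU_p\otimes V_p$, where $V_p$ acts on the adversary's system and $\sum_pV_p^\dagger V_p=I$. We have $U_z^\dagger U_pU_z=(-1)^{z\cdot\tilde p}U_p$, where $\tilde p$ exchanges the two bits of each symbol of $p$. A purified input $|\psi\rangle$ thus becomes

$$\sum_p(U_p\otimes V_p)|\psi\rangle\otimes|\Omega_p\rangle,\qquad|\Omega_p\rangle=2^{-\ell}\sum_z(-1)^{z\cdot\tilde p}|z\rangle|z\rangle.\tag{7}$$

The states $|\Omega_p\rangle$ are orthonormal.

The sender now announces a fresh $\alpha$. Bit $l$ of $h_\alpha(\tilde p)$ equals $a_l\cdot\tilde p$ for a known string $a_l$. Each party adds $a_l$ to his half of the pad, controlled by his half of a reserved pair. The pad is unchanged, and the pair becomes $(|00\rangle+(-1)^{a_l\cdot\tilde p}|11\rangle)/\sqrt2$. They measure the $s$ reserved pairs in the $\mathsf X$ basis and announce the results. This reveals $h_\alpha(\tilde p)$ and independent random bits. They accept if $h_\alpha(\tilde p)=0$.

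By Eq. (6), the accepted terms with $p\ne0$ have average weight at most $\delta$. Move them to "abort" at a cost of $2\sqrt\delta$. On acceptance, only $V_0$ has now acted, and both the block and the pad are intact. On abort, the block and the pad are discarded. This removes the cross terms in Eq. (7) and leaves only the operators $V_p$ on the adversary's system. The step is therefore ideal, and the pad can be reused for the next block.

Making these replacements in order gives total error $2(B+1)\sqrt\delta\le\sqrt{64B^3/2^s}\le\varepsilon$. The transfer uses $sB^2+(3B+2)s$ qubits and $O(Bs)$ public bits. This proves Lemma 1. ∎

#### 6.2.2. Information leakage and a dishonest controller

Let Alice and Bob be honest, and give Charlie's role to the adversary. Replace the two transfers between the users by ideal ones, at a total cost of $\varepsilon/2$.

This time, place the Pauli operator encoding each symbol on the *other* qubit of its pair. This is qubit 2 or 4 in a swapping round, and the receiver's qubit in a held-qubit round. These qubits remain untouched until a user makes a Bell measurement. The encoding operators then simply add the symbols to the result. The reply travels by an ideal transfer, so its content does not affect the adversary.

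Compare the run with one in which both codewords are replaced by all-zero words. The adversary's state is the same, and each decoded word is shifted by the codeword sent. For example, let $w_0$ be Bob's result in the all-zero run, and let Charlie announce $\hat v$. Then Bob decodes $x\oplus(w_0\oplus\hat v)$ and Alice decodes $y\oplus(w_0\oplus\hat v)$.

The adversary's state and these offsets are thus jointly independent of the codewords. The real states for two pairs of messages are within $2\cdot\varepsilon/2$, which proves privacy. Each tag accepts a nonzero offset with probability at most $\varepsilon/4$. A wrong message is therefore accepted with probability at most $\varepsilon/2+2\cdot\varepsilon/4$. This proves authenticity and completes Theorem 1. ∎

## 7. Comparison

### 7.1. Comparison with all possible protocols

**Theorem 2.** *Let $\gamma=2(\varepsilon M+|E|)$. Every $\varepsilon$-secure protocol satisfies*

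$$q\ge q^*-\tfrac12(5n+6|E|)\gamma.\tag{8}$$

*If token $e=\{i,j\}$ is classical, then $k_e\ge\max\{m_{ij},m_{ji}\}-2\gamma$. If there are no direct quantum links between users, then $q\ge2M-5n\gamma$.*

**Proof.** Take independent uniform messages $X=(X_{ij})$, and let there be no interference. Write $X_i$ for the messages sent by user $i$, and $X_{\bar i}$ for the rest. Let $\mathrm{out}_i$ and $\mathrm{in}_i$ be the numbers of bits that user $i$ sends and receives. Let $T$ be the transcript of the exchange phase, and $K=(K_e)$ the public parts of all tokens.

Each party retains the environment of all its operations. Local operations then become isometries controlled by $T$ and the party's own messages. Announcements become projective measurements. This changes nothing visible to the others, and it is a permitted strategy for a dishonest user.

We use two standard estimates. First, Fano's inequality and correctness give

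$$I(Y;V)\ge|Y|-\gamma\tag{9}$$

whenever the protocol decodes a set $Y$ of messages, of total length $|Y|$, from $V$.

Second, for states within distance $\varepsilon$, the conditional entropies $S(Y|V)$ differ by at most $2\varepsilon\log\dim Y+2$ [25]. For independent variables, $I(Y_1\dots Y_r;V)\le\sum_lI(Y_l;V\mid\text{the other }Y\text{'s})$. Applying these facts one conversation at a time, privacy and control give

$$I(X;TK)\le\gamma,\qquad I(Y;V_jY')\le\gamma.\tag{10}$$

Here $V_j$ is everything user $j$ holds or has heard. The set $Y$ consists of messages to $j$ whose tokens are withheld, and $Y'$ consists of all other messages.

Adding $k_e$ classical bits to $V_j$ raises the second quantity by at most $k_e$. Together with Eq. (9), this proves the claim about classical tokens.

*(i) Making the tokens classical.* For every token qubit, Charlie instead sends half of a Bell pair at the end of the exchange phase. He later teleports the token qubit [26]. This leaves $q$ unchanged and puts all qubit transmissions in the exchange phase. Token $e=\{i,j\}$ becomes the classical string

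$$F_e=(K_e,L_{e,i},L_{e,j}),$$

where $L_{e,i}$ contains the teleportation results for user $i$. Put $F=(F_e)$.

In effect, user $i$ receives his token qubits in advance, encrypted by a Pauli operator with the independent uniform key $L_{e,i}$. Without that key the qubits tell him nothing. The keys for other users also tell him nothing. Hence Eqs. (9) and (10) continue to apply, and $I(X;TF)=I(X;TK)\le\gamma$.

Let $A_i$ and $C$ be the laboratories of user $i$ and Charlie. Write $A$ for all the $A_i$, and $A_{\bar i}$ for all except $A_i$. Given $X$ and $T$, the state of $AC$ is pure throughout the exchange phase.

*(ii) Counting qubits.* Consider

$$\Phi=S(C|T)+\sum_iS(A_{\bar i}C\mid X_{\bar i}T).\tag{11}$$

Initially $\Phi=0$. Each term is the entropy of a group of laboratories, conditioned on $T$ and on the group's own messages. A local isometry leaves each term unchanged.

An announcement cannot increase a term. If the speaker is outside the group, this follows from concavity. If the speaker is inside, fix the conditioning variables and purify the group's state. After each outcome, the group has the same entropy as the purifying system. The average state of that system is unchanged, so concavity applies again.

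Each term corresponds to a cut that separates one party from all the others. A transmitted qubit crosses exactly two of these cuts, and changes each of the two terms by at most one. At the end of the exchange phase, therefore,

$$\Phi\le2q.\tag{12}$$

At that time, purity gives

$$\Phi\ge S(A|XT)+\sum_i\Big[S(A_i|XT)+I(X_i;A_{\bar i}C\mid X_{\bar i}T)\Big].\tag{13}$$

*(iii) The users' terms.* From $A_{\bar i}CX_{\bar i}T$, one can prepare all tokens and decode $X_i$. Also $I(X_i;X_{\bar i}T)\le\gamma$. Hence

$$I(X_i;A_{\bar i}C\mid X_{\bar i}T)\ge\mathrm{out}_i-2\gamma.\tag{14}$$

Now let Charlie prepare $F$, which does not change the state of $AXT$. Let $G$ and $H$ be parts of $F$, and split the messages into $Y$ and $Y'$. Then

$$I(A_j;H\mid XTG)\ge I(Y;A_jY'TGH)-I(Y;A_jY'TG)-\gamma.\tag{15}$$

Indeed, the difference of the two mutual informations on the right is

$$I(Y;H\mid A_jY'TG)\le I(YA_j;H\mid Y'TG)=I(Y;H\mid Y'TG)+I(A_j;H\mid XTG),$$

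and $I(Y;H\mid Y'TG)\le I(X;TF)\le\gamma$.

Take $Y$ to be all messages to $j$, with $G$ empty and $H=F$. Since $F$ is classical, Eqs. (9), (10) and (15) give

$$S(A_j|XT)\ge I(A_j;F\mid XT)\ge\mathrm{in}_j-3\gamma.\tag{16}$$

*(iv) The controller's term.* Order the conversations, and write $F_{<e}$ for the tokens preceding $e$. The chain rule gives

$$S(A|XT)\ge I(A;F\mid XT)=\sum_eI(A;F_e\mid XTF_{<e}).\tag{17}$$

Fix $e=\{i,j\}$ with $m_{ij}\ge m_{ji}$. Split its term as

$$I(A;K_eL_{e,j}\mid XTF_{<e})+I(A;L_{e,i}\mid XTF_{<e}K_eL_{e,j}).$$

For the first part, use Eq. (15) with user $j$ and $Y=X_{ij}$. This message is hidden from $j$ given $F_{<e}$, and decodable once $K_eL_{e,j}$ is added. So the first part is at least $m_{ij}-3\gamma$.

For the second part, use Eq. (15) with user $i$ and $Y=X_{ji}$. Given $F_{<e}K_eL_{e,j}$, user $i$ has at most $\gamma+k_e$ bits of information about this message, because $L_{e,j}$ is useless to him. Adding $L_{e,i}$ lets him decode it. So the second part is at least $m_{ji}-k_e-3\gamma$. It is also nonnegative. Thus the term for $e$ is at least

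$$m_{ij}+m_{ji}-\min\{m_{ij},m_{ji},k_e\}-6\gamma.\tag{18}$$

*(v) Summation.* Both $\sum_i\mathrm{out}_i$ and $\sum_i\mathrm{in}_i$ equal $M$. Combining Eqs. (12)–(14) and (16)–(18) gives

$$2q\ge3M-\sum_e\min\{m_{ij},m_{ji},k_e\}-(5n+6|E|)\gamma,$$

which is Eq. (8).

With no direct links, every qubit crosses exactly one user's cut. The sum over $i$ in Eq. (11) is then at most $q$. By Eqs. (14) and (16), it is at least $2M-5n\gamma$. ∎

The proof uses privacy only against a listener on the public channel. It uses control only against one user who follows the protocol and keeps his environment. Trusting Charlie with the messages, or excluding collusion, would therefore save nothing.

### 7.2. Comparison of efficiency

As in [13], we use Cabello's efficiency [27] and the qubit efficiency:

$$\eta_1=\frac{M}{q+b},\qquad\eta_2=\frac Mq.\tag{19}$$

Fix the network, and let $M\to\infty$ and $\varepsilon\to0$ with $\log(1/\varepsilon)=o(M)$. The error terms in both theorems are then $o(M)$.

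**Corollary.** *If the two messages of each conversation have equal length, the optimal asymptotic efficiencies are those of Table 2.*

Table 2: Optimal efficiencies over all secure protocols.

| Quantum links | Tokens | Best $\eta_1$ | Best $\eta_2$ |
|---|---|---|---|
| Any | Any | 2/3 | 4/5 |
| Any | Classical | 4/7 | 4/5 |
| Only with Charlie | Any | 1/2 | 1/2 |
| Only with Charlie | Classical | 2/5 | 1/2 |

**Proof.** We omit $o(M)$ terms. Here $M_{\max}=M/2$, so Eq. (5) gives $q^*\ge5M/4$. It also gives $q^*+\sum_ek_e\ge3M/2$. Classical tokens require $b\ge M/2$, and the absence of direct links requires $q\ge2M$. These bounds give every entry. Theorem 1 attains them with $k_e=0$ or with classical tokens. ∎

The two optima in the first row occur at opposite ends of the trade-off. For two users with $m$-bit messages, the optimal points form the segment $(q,b)=(3m-k/2,\ k)$, with $0\le k\le m$.

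The network of [13] has three users and a single permission for all messages. The value $\eta_1=2/3$ is optimal there too. Let the single token have $k$ public bits, and split $F$ into $(K,L_1)$, $L_2$ and $L_3$. Apply Eq. (15) to each part as in (iv), with $Y$ the messages to the corresponding user. This gives $S(A|XT)\ge M-2k-O(\gamma)$. Equations (14) and (16) are unchanged, so $q+k\ge3M/2-O(\gamma)$.

Table 3 compares the costs for four message bits. The earlier figures omit security checks, while ours include them asymptotically.

Table 3: Comparison with earlier controlled protocols.

| Protocol | $q$ | $b$ | $\eta_1$ (%) | $\eta_2$ (%) | Remark |
|---|---|---|---|---|---|
| [11] | 8 | 4 | 33.3 | 50 | As tabulated in [13] |
| [12], Bell states | 6 | ≥ 2 | ≤ 50 | 66.7 | Transmissions counted |
| [13] | 4 | 8 | 33.3 | 100 | $x\oplus y$ is public |
| Proposed, classical token | 5 | 2 | 57.1 | **80** | Optimal $\eta_2$ |
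| Proposed, quantum token | 6 | 0 | **66.7** | 66.7 | Optimal $\eta_1$ |
| Proposed, no direct link | 8 | 0 | 50 | 50 | Optimal for these links |

By Theorem 2, no repair of [13] can remove the leakage and keep $\eta_2=100\%$. If only its two hidden bits are counted, that protocol has $\eta_1=16.7\%$ and $\eta_2=50\%$.

Pathak [12] reports 66.67% and 100% without decoy qubits, and 33.33% and 40% with them. Those figures count a qubit once even when it travels twice. Under that convention, the held-qubit protocol reaches 100% in both measures, checks included. His variants with a one-bit permission do not satisfy control, since the receiver can guess that bit.

## Conclusion

A leakage-free CBQSDC protocol was presented and proved secure against general attacks. Its qubit cost, given by Eq. (5), was shown to be asymptotically optimal for every network, all message lengths and all permission lengths. For messages of equal length, the best efficiencies are $\eta_1=2/3$ and $\eta_2=4/5$. The protocol assumes quantum memory and noiseless channels, and noise causes it to abort. The optimum over noisy channels remains open, as does the full trade-off when one token must release all conversations of a network.
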